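\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\g{\mathfrak{g}}
\def\hg{\widehat{\mathfrak{g}}}
\def\bt{\mathbf{t}}
\def\ba{\mathbf{a}}
\def\by{\mathbf{y}}
\def\bfe{\mathbf{e}}
\def\ii{\mathbf{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The dilaton constraint and simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Milanov found the wave function of a tau-function of the principal Kac--Wakimoto hierarchy of type $D$ that satisfies the Virasoro and the dilaton constraints. It is now known that the dilaton constraint can be omitted. We prove that one can omit all the Virasoro constraints instead, including the string equation: in every type $ADE$, the dilaton constraint alone singles out the total descendant potential. The method also proves the divergence of the genus expansion for higher dilaton shifts of order prime to the Coxeter number. Finally, in type $D$, two Virasoro constraints characterize the total descendant potential among all tau-functions of the unreduced 2-component BKP hierarchy.
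\end{abstract}
\maketitle

\section{Introduction}

By the work of Frenkel, Givental, and Milanov \cite{GM,FGM}, the total descendant potential of a simple singularity solves the principal Kac--Wakimoto hierarchy of the same type. This raises the question of how to recognize it among all solutions. In type $A$ the answer goes back to Kac and Schwarz \cite{KS}. In type $D$, Cheng and Milanov proved that the Virasoro and the dilaton constraints together force the wave function to satisfy three explicit differential equations, which determine it (see \cite{CM}, Theorem 2 and Corollary 2). They asked whether the dilaton constraint is needed. Alexandrov and Milanov showed that it is not (see \cite{AM}, Theorem 1.1). For the Drinfeld--Sokolov hierarchies of all untwisted types, the point of the Grassmannian selected by the string equation was found by Cafasso and Wu \cite{CW}; see also \cite{LWZ}.

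All these characterizations start from the string equation, which prescribes the initial condition of the hierarchy. The dilaton equation only expresses a homogeneity of each genus. Our main result is that this homogeneity is nevertheless enough.

\subsection{The principal Kac--Wakimoto hierarchy}
Let $\g$ be a simple Lie algebra of type $ADE$, with rank $N$, Coxeter number $h$, and exponents $1=m_1\le\dots\le m_N=h-1$. Let $E$ be the collection of the numbers $m_i+kh$ ($k\ge0$), counted with multiplicity. We introduce variables $\bt=(t_m)_{m\in E}$ and put $\partial_m=\partial/\partial t_m$ and $x=t_1$. A monomial $t_{n_1}\cdots t_{n_k}$ has {\em degree} $n_1+\dots+n_k$ and {\em order} $k$.

The space $\CC[\bt]$ is the principal realization of the basic representation of the affine Lie algebra $\hg$. Put $\Omega_{\rm KW}=\sum_\alpha X_\alpha\otimes X^\alpha$, where $\{X_\alpha\}$ and $\{X^\alpha\}$ are dual bases of $\hg$. A series $\tau\in\CC[\![\bt]\!]$ with $\tau(0)\neq0$ is a {\em tau-function} of the Kac--Wakimoto hierarchy if $\Omega_{\rm KW}(\tau\otimes\tau)=0$ (see \cite{KW}). The definition makes sense over any commutative $\CC$-algebra. The equation is invariant under translations of $\bt$ and under the rescalings $t_m\mapsto\rho^mt_m$.

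\subsection{The dilaton constraint}
A {\em genus expansion} is an expression
\[
\D(\hbar,\bt)=e^{\F(\hbar,\bt)/\hbar},\qquad
\F=\sum_{g\ge0}\hbar^gF^{(g)}(\bt),\qquad F^{(g)}\in\CC[\![\bt]\!].
\]
The Taylor coefficients of $\F$ with respect to $\bt$ are power series in $\hbar$. We call them the {\em correlators}. Given constants $c$ and $\ba=(a_m)_{m\in E}$, with finitely many $a_m\neq0$, consider the {\em dilaton equation}
\begin{equation}\label{dil}
\Big(\partial_\ba+\sum_{m\in E}t_m\partial_m+2\hbar\partial_\hbar+c\Big)\D=0,
\qquad \partial_\ba:=\sum_m a_m\partial_m .
\end{equation}

We will use the following known properties of the total descendant potential $\D^{\rm top}$ of the simple singularity corresponding to $\g$ (see \cite{G,GM,FGM,FJR}, and \cite{CM} for type $D$). It is a genus expansion in which $t_{n_1}\cdots t_{n_k}$ occurs in $F^{(g)}$ only if
\begin{equation}\label{dim}
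n_1+\dots+n_k=(h+1)(2g-2+k).
\end{equation}
The series $\tau^{\rm top}=\D^{\rm top}(1,\bt)$ is a tau-function and satisfies the Virasoro constraints. Finally, $\D^{\rm top}$ satisfies \eqref{dil} with
\begin{equation}\label{standard}
\partial_\ba=a^{\rm top}\partial_{h+1},\qquad c=N/24,
\end{equation}
where $a^{\rm top}\ne0$ depends on the normalization of the variables.

Following \cite{CM}, we say that $\tau$ satisfies the {\em dilaton constraint} if $\tau=\D(1,\bt)$ for a genus expansion $\D$ that solves \eqref{dil} with the constants \eqref{standard}. In the setting of formal series, the substitution $\hbar=1$ requires each correlator to be a polynomial. We allow more: each correlator may be the Taylor series at $0$ of a function analytic in some neighborhood of the segment $0\le\hbar\le1$. No uniformity in the correlator is assumed, and unstable terms are allowed in $\F$.

\begin{theorem}\label{t1}
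A tau-function of the principal Kac--Wakimoto hierarchy of type $ADE$ that satisfies the dilaton constraint is a constant multiple of $\tau^{\rm top}$. In particular, it satisfies the string equation and all other Virasoro constraints.
\end{theorem}

\subsection{The wave function in type $D$}\label{sec:D}
Suppose that $\g$ has type $D_N$ ($N\ge3$), and put $h_1=h=2N-2$, $h_2=2$, $\ii=\sqrt{-1}$. In the notation of \cite{CM}, the variables form two sequences $\bt^1=(t^1_m)$ and $\bt^2=(t^2_m)$, indexed by the positive odd integers, and $a^{\rm top}=-\ii h/(h+1)$. Put $x_b=t^b_1$ and
\[
\Gamma_b(z)=\exp\Big(\sum_m t^b_mz^m\Big)\exp\Big(-2\sum_m\frac{z^{-m}}{m}\partial_{t^b_m}\Big),\qquad b=1,2.
\]
The Kac--Wakimoto hierarchy is a reduction of the 2-component BKP hierarchy
\begin{equation}\label{bkp}
\operatorname{Res}_{z=0}\frac{dz}{z}\big(\Gamma_1(z)\otimes\Gamma_1(-z)-\Gamma_2(z)\otimes\Gamma_2(-z)\big)\,\tau\otimes\tau=0 .
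\end{equation}
The {\em wave function} of a solution of \eqref{bkp} with $\tau(0)\ne0$ is
\[
\Psi(\bt,z)=\tau^{-1}\big(\Gamma_1(z_1)\tau,\ \ii\,\Gamma_2(z_2)\tau\big).
\]
With $J^b_m=2\partial_{t^b_m}$ and $J^b_{-m}=mt^b_m$, the Virasoro operators are
\[
L_k=-\frac{\ii}{2}J^1_{1+(k+1)h}+\delta_{k,0}\frac{N(h+1)}{24h}
+\sum_{b=1,2}\frac1{4h_b}\sum_{m\ \rm odd}:J^b_mJ^b_{kh_b-m}:\ .
\]
They correspond to the operators $\ell_k=(\ell_k^{(1)},\ell_k^{(2)})$, where
\[
\ell^{(b)}_k=-\ii\,\delta_{b,1}z_b^{1+(k+1)h_b}+z_b^{kh_b}\Big(\frac k2+\frac{z_b}{h_b}\partial_{z_b}\Big).
\]
Theorem 2 of \cite{CM} derives the system below from the Kac--Wakimoto equations, the Virasoro constraints, and the dilaton constraint. Theorem \ref{t1} removes the second hypothesis.

\begin{corollary}\label{c1}
If a tau-function of the Kac--Wakimoto hierarchy of type $D_N$ satisfies the dilaton constraint, then the restriction of its wave function to $t^b_m=0$ $(m>1)$ satisfies
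\begin{equation}\label{system}
\begin{aligned}
(\partial_{x_1}^h+\partial_{x_2}^2-\ii x_1)\Psi&=(z_1^h,z_2^2)\Psi,\\
\partial_{x_1}\Psi&=\ii\,\ell_{-1}\Psi,\\
\partial_{x_1}\partial_{x_2}\Psi&=\tfrac{\ii}{2}x_2\Psi .
\end{aligned}
\end{equation}
\end{corollary}

In the opposite direction, a small part of the second hypothesis makes the other two redundant.

\begin{theorem}\label{t2}
Let $\tau$ be a solution of \eqref{bkp} with $\tau(0)\ne0$. If $L_{-1}\tau=0$ and $L_k\tau=0$ for one integer $k\ge0$, then $\tau$ is a constant multiple of $\tau^{\rm top}$. In particular, \eqref{system} holds.
\end{theorem}

\begin{remark}\label{r1}
There are other solutions of \eqref{bkp} that satisfy both $L_{-1}\tau=0$ and the dilaton constraint (see Section \ref{sec:example}). Hence the second constraint cannot be dropped from Theorem \ref{t2}, and the Kac--Wakimoto hierarchy cannot be replaced by \eqref{bkp} in Theorem \ref{t1}.
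\end{remark}

\subsection{Other dilaton shifts}
We will obtain Theorem \ref{t1} from a statement in which $\ba$ and $c$ vary and $\hbar$ stays formal. We say that a genus expansion {\em solves the hierarchy} if
\begin{equation}\label{tau-s}
\tau_s(\bt):=\exp\Big(s^2\F(s^{-2},\bt/s)-s^2\F(s^{-2},0)\Big)
\end{equation}
is a tau-function over the field $\KK=\CC(\!(s^{-1})\!)$. Let $M$ be the largest $m$ such that $a_m\ne0$.

If $M=h+1$, choose $\rho$ with $\rho^{h+1}a_{h+1}=a^{\rm top}$ and put
\[
\D_\ba(\hbar,\bt):=\D^{\rm top}(\hbar,\bt'),\qquad t'_m=\rho^m(t_m+a_m)-a^{\rm top}\delta_{m,h+1}.
\]
Only the variables with $m<h$ are translated, so by \eqref{dim} the correlators of $\D_\ba$ are polynomials in $\hbar$ and in the translation parameters. Thus $\D_\ba$ is well defined, solves the hierarchy, and satisfies \eqref{dil} with $c=N/24$.

\begin{theorem}\label{t3}
Suppose that $M>h$ is prime to $h$. Let $\D$ be a genus expansion that solves the hierarchy and satisfies \eqref{dil} for some $c\in\CC$.

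a) Assume that the finitely many correlators of degree at most $M+h-1$ have nonzero radius of convergence. Then one of the following holds:
\begin{enumerate}
\item[(i)] $M=h+1$, $c=N/24$, and $\D$ is a constant multiple of $\D_\ba$;
\item[(ii)] $F^{(0)}$ has no terms of order $\ge3$, and $2hc$ is an integer $\le0$.
\end{enumerate}

b) Assume instead that $\partial_\ba=a^{\rm top}\partial_{h+1}$ and that $F^{(0)}$ has no terms of order $2$. Then, with no convergence hypothesis, $\D$ is either a constant or a constant multiple of $\D^{\rm top}$.
\end{theorem}

The shifts with $M>h+1$ are the ones that occur for minimal models coupled to gravity. For them, part a) gives the following.

\begin{corollary}\label{c2}
Suppose that $M>h+1$ is prime to $h$, and that $\D$ solves the hierarchy and \eqref{dil}. If $c=N/24$, or if $F^{(0)}$ has a term of order $\ge3$, then some correlator of degree at most $M+h-1$ diverges for every $\hbar\neq0$.
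\end{corollary}

For type $A_1$ and $M=5$ this includes the classical divergence of the formal solution of the first Painlev\'e equation.

\begin{remark}
Case (ii) occurs with $c=0$: take $\F=Q(\bt+\ba)$, where $e^Q$ is a tau-function of Gaussian type (see \cite{CM}, Theorem 3). Neither condition on $M$ can be dropped. Indeed, the potential of type $A_1$ also solves the hierarchy of type $A_3$, where $h=4$. It satisfies \eqref{dil} with $c=1/24$ and $M=3$, and also with $M=6$, since it does not depend on $t_6$.
\end{remark}

The analytic part of our argument uses an idea of Domrin \cite{D1,D2}: a local holomorphic solution of a soliton equation has scattering data in a Gevrey class, and this makes its tau-function entire in $x$. The Gevrey condition was applied in \cite{DD} to the divergence of the Witten--Kontsevich series in the higher times. We prove a weighted growth estimate of this kind for the Kac--Wakimoto hierarchies. The new step is to view $s=\hbar^{-1/2}$ as a time of the hierarchy and to average over a circle in the $s$-plane, which transfers the estimate to $F^{(0)}$ and $F^{(1)}$.

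\section{The tau-structure of the Kac--Wakimoto hierarchy}

The results of this section are known in the language of Kac--Moody groups and Drinfeld--Sokolov hierarchies (see \cite{PK,KW,DS,HM,LWZ}). We include short proofs in the form that we need.

\subsection{The basic representation}
Let $\g=\bigoplus\g_n$ be the grading by height, and let $\hg=\g[\lambda^{\pm1}]\oplus\CC\mathsf{k}\oplus\CC d$, where $\mathsf k$ is central and $d=\lambda\partial_\lambda$. Putting $\deg\lambda=h$ gives the principal grading $\hg=\bigoplus\hg_n$. We write $\bar X\in\g$ for the value of $X\in\g[\lambda^{\pm1}]$ at $\lambda=1$. Let $e$ be the sum of the simple root vectors, $e_0$ a lowest root vector, and $\Lambda=e+\lambda e_0$. For $n\ge1$ put
\[
\mathfrak u_n:=\hg_{-n}\cap\lambda^{-1}\g[\lambda^{-1}],\qquad\text{so that}\qquad\hg_{-n}=\mathfrak u_n\oplus\g_{-n}.
\]
Let $\mult(n)$ be the multiplicity of $n$ in $E$. The following facts are standard (see \cite{Ko} and \cite{K}, Chapters 12 and 14).
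\begin{enumerate}
\item[(B1)] The centralizer $\mathfrak t$ of $\bar\Lambda$ is a Cartan subalgebra. For $n\ne0$ we have $\hg_n=\mathfrak s_n\oplus\mathfrak q_n$, where the summands are defined by $\bar X\in\mathfrak t$ and $\bar X\in\mathfrak t^\perp$. Their dimensions are $\mult(|n|)$ and $N$. The space $\bar{\mathfrak s}_n$ is the $e^{2\pi\ii n/h}$-eigenspace of a Coxeter transformation of $\mathfrak t$.
\item[(B2)] For $n\ge1$ we have $\dim\g_{-n}=\#\{i: m_i\ge n\}$. For $1\le n\le h$ the kernel of $\ad e$ on $\g_{h-n}$ has dimension $\mult(n)$.
\item[(B3)] There are $\Lambda_m\in\mathfrak s_m$ ($m\in E$) acting on $\CC[\bt]$ as $\partial_m$, while $\mathfrak s_{-n}$ acts by multiplication by the linear functions of degree $n$, and $\mathsf k$ acts as $1$. The vector $1$ is killed by $\g[\lambda]$ and by $d$. The map $X\mapsto X\cdot1$ is injective on $\mathfrak u_n$, and $d$ is invertible in every positive degree.
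\end{enumerate}
If $M$ is prime to $h$, then $\bar{\mathfrak s}_M$ is Galois conjugate to the line $\CC\bar\Lambda$. Therefore $\bar\Lambda_M$ is a regular element of $\mathfrak t$.

\begin{lemma}\label{le:orbit}
Let $R$ be a commutative $\CC$-algebra. The tau-functions over $R$ with $\tau(0)=1$ are the series $e^X\cdot1$, where $X=\sum_{n\ge1}X_n$ and $X_n\in R\otimes\mathfrak u_n$. Each $X_n$ is a universal polynomial in the Taylor coefficients of $\tau$ of degree $\le n$.
\end{lemma}
\proof
Since $\Omega_{\rm KW}$ commutes with $\hg$ and kills $1\otimes1$, every $e^X\cdot 1$ is a tau-function. Conversely, suppose that we have found $X_1,\dots,X_{n-1}$ such that $e^{-X_1-\dots-X_{n-1}}\tau=1+f+\cdots$, with $f$ of degree $n$. Then $\Omega_{\rm KW}(f\otimes1+1\otimes f)=0$. Setting the variables of the second factor to $0$, we get $d\cdot f\in R\otimes\mathfrak u_n\cdot1$. This space is $d$-invariant, so by (B3) we have $f=X_n\cdot1$ for a unique $X_n$.
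\qed

\subsection{Normal coordinates}
Put $u=(u_1,\dots,u_N)$, where $u_i=\partial_1\partial_{m_i}\log\tau$. We give $\partial_x^ku_i$ the degree $m_i+k+1$. A prime denotes $\partial_x$.

\begin{lemma}\label{le:normal}
The values of the $\partial_x^ku_i$ at $\bt=0$ can be prescribed arbitrarily. Every derivative of $\log\tau$ of order $\ge2$ is a universal homogeneous polynomial in $u,u',u'',\dots$.
\end{lemma}
\proof
Consider the Taylor coefficients of $\log(e^X\cdot1)$ at the monomials
\begin{equation}\label{monomials}
t_m\quad(m\in E),\qquad t_1^{k+1}t_{m_i}\quad(k\ge0,\ 1\le i\le N).
\end{equation}
We claim that they freely generate the ring of polynomial functions of $X$. The number of such monomials of degree $n$ is $\mult(n)+\#\{i:m_i<n\}$, which equals $\dim\mathfrak u_n$ by (B1) and (B2). The degree $n$ part of $\log(e^X\cdot1)$ is $X_n\cdot1$ plus a polynomial in $X_1,\dots,X_{n-1}$. So it is enough to prove that if $f=X_n\cdot1$ contains none of the monomials $t_1^{k+1}t_{m_i}$, then $f$ is linear in $\bt$.

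This is clear for $n=1$. For $n\ge2$, the inductive hypothesis applies to $\partial_1f=[\Lambda_1,X_n]\cdot1$. Hence $\partial_1f=Z\cdot1$ with $Z\in\mathfrak s_{1-n}$, and
\[
[\Lambda_1,X_n]-Z\in\g_{1-n}.
\]
If $n>h$, then $\g_{1-n}=0$ and $[\bar\Lambda_1,\bar X_n]\in\mathfrak t\cap\mathfrak t^\perp=0$. Thus $X_n\in\mathfrak s_{-n}$ and $f$ is linear. If $n\le h$, then $Z=0$, because $f$ contains no $t_1t_{m_i}$. Here $X_n=\lambda^{-1}\bar X_n$ with $\bar X_n\in\g_{h-n}$, and the displayed relation says that $[e,\bar X_n]=0$. By (B2), the kernel of $\partial_1$ on $\mathfrak u_n\cdot1$ therefore has dimension at most $\mult(n)$. It contains the linear functions of degree $n$, so it consists of them. The claim follows.

Multiplication by $\exp(\sum b_mt_m)$ preserves tau-functions. It translates the generators of the first kind in \eqref{monomials}, and fixes all derivatives of $\log\tau$ of order $\ge2$. So the values of these derivatives at $0$ are polynomials in the generators of the second kind. To get the identities for all $\bt$, apply this to the tau-function $\tau(\bt+\cdot)/\tau(\bt)$ over $R[\![\bt]\!]$.
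\qed

\subsection{The dispersionless flows}
Write $\partial_m\partial_n\log\tau=P_{m,n}(u,u',\dots)$ and $P_m=(P_{m,m_1},\dots,P_{m,m_N})$, so that $\partial_mu=\partial_xP_m$. A superscript $0$ will mean that $u',u'',\dots$ are set to $0$. Let $K_m(u)$ be the Jacobian matrix of $P^0_m(u)$, and let $\bfe=(0,\dots,0,1)\in\CC^N$. Note that $K_1=1$.

\begin{lemma}\label{le:K}
The matrices $K_m(u)$ commute. The vectors $K_{m_j}(u)\bfe$ $(1\le j\le N)$ do not depend on $u$ and form a basis of $\CC^N$. The last entry of $K_{m_j}\bfe$ is $\delta_{j,1}$. Moreover, $K_{h+1}(u)\bfe=\kappa u$ for a constant $\kappa\ne0$.
\end{lemma}
\proof
The terms with exactly one $x$-derivative in the identity $\partial_nP_m=\partial_mP_n$ give $K_mK_nu'=K_nK_mu'$. This proves the first statement.

Let $T$ be the Sugawara operator with $[T,X]=-\partial_\lambda X$ and $T\cdot1=0$, and let $\rho^\vee\in\g_0$ be the element that defines the grading by height. Put $G=T-\lambda^{-1}\rho^\vee/h$. By Lemma \ref{le:orbit}, $1+bG$ preserves tau-functions modulo $b^2$. For $X\in\mathfrak s_n$ we have $[G,X]=-\frac nh\lambda^{-1}X$, so $\ad G$ maps $\mathfrak s_n$ isomorphically onto $\mathfrak s_{n-h}$. By (B3),
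\[
G=\sum_{m\in E}l_m(\bt)\partial_m+Q(t_{m_1},\dots,t_{m_N}),
\]
where $l_m$ is a nonzero linear function of degree $m+h$ and $Q$ is a nondegenerate quadratic form of degree $h$. In particular $l_1=\kappa_1t_{h+1}$ with $\kappa_1\neq0$, and $q:=\partial_1\partial_{h-1}Q\ne0$.

The variation of $\log\tau$ under $G$ is $\sum l_m\partial_m\log\tau+Q$. At $\bt=0$, the variation of $\partial_x^ku_i$ is therefore $q\,\delta_{k,0}\delta_{i,N}$. The variations of $P_{m_j,m_i}$ and $P_{h+1,m_i}$ are $\partial_{m_i}\partial_{m_j}Q$ and $\kappa_1u_i$. Hence $qK_{m_j}\bfe$ is the $j$-th column of the Hessian of $Q$, and $qK_{h+1}\bfe=\kappa_1u$.
\qed

\smallskip
For $w\in\CC^N$, let $C_w(u)$ be the linear combination of the $K_{m_j}(u)$ such that $C_w(u)\bfe=w$. This is the familiar Frobenius multiplication by $w$. It has two properties.
\begin{enumerate}
\item[(C1)] A matrix $K$ that commutes with all $K_{m_j}(u)$ equals $C_{K\bfe}(u)$.
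\item[(C2)] The matrix $C_w(0)$ is invertible if $w_N\ne0$.
\end{enumerate}
The first holds because $\bfe$ is a cyclic vector. For the second, the $(i,l)$-entry of $K_m$ has degree $m+m_i-m_l-1$. So $K_m(0)$ is strictly upper triangular for $m>1$, and the same is true of $C_w(0)-w_N$.

\section{Convergent genus expansions}

In this section $\D$ satisfies the hypotheses of Theorem \ref{t3}, a). Let $\by=(t_m)_{m<M}$. We write $F^{(g)}(\by)$ for the restriction of $F^{(g)}$ to $t_m=0$ ($m\ge M$). Give $t_m$ the {\em weight} $M-m$, and put
\[
\|\by\|=\max_{m<M}|t_m|^{1/(M-m)}.
\]
We are going to prove the following statement.

\begin{lemma}\label{le:key}
The series $F^{(0)}(\by)$ is a polynomial whose terms have weight at most $2M$. The series $\exp(2hF^{(1)}(\by))$ is an entire function.
\end{lemma}

\subsection{The dilaton flow}
Differentiating \eqref{tau-s} and using \eqref{dil}, we get
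\begin{equation}\label{flow}
\partial_s\tau_s=(\partial_\ba-\mu)\tau_s,\qquad \mu:=(\partial_\ba\tau_s)(0).
\end{equation}
By Lemma \ref{le:orbit}, $\tau_s=\gamma\cdot1$, where $\gamma=e^X$ has coefficients in $\KK$. Put $\Theta=\sum a_m\Lambda_m$ and
\[
A:=\gamma^{-1}\Theta\gamma-\gamma^{-1}\partial_s\gamma .
\]
Equation \eqref{flow} says that $A\cdot1=\mu$. By (B3), the components of $A$ of negative degree belong to $\g$. From now on we discard the central term of $A$. Then $A\in\KK\otimes\g[\lambda]$, its components have degrees between $1-h$ and $M$, and the top one is $a_M\Lambda_M$. In particular, $A$ depends only on $X_1,\dots,X_{M+h-1}$. By our hypothesis, there is an $R_0$ such that $A$ converges for $R_0<|s|<\infty$.

Working degree by degree, we can factor
\[
\gamma=e^Se^Y,\qquad S\in\prod_{n\ge1}\KK\otimes\mathfrak s_{-n},\qquad Y=\sum_{n\ge1}Y_n,\quad Y_n\in\KK\otimes\mathfrak q_{-n}.
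\]
Then $\log\tau_s$ and $\log(e^Y\cdot1)$ differ by a linear function of $\bt$. In the loop algebra, $S$, $\partial_sS$, and $\Theta$ commute. So the relation $\gamma(\partial_s-A)\gamma^{-1}=\partial_s-\Theta$ becomes
\begin{equation}\label{gauge}
e^{\ad Y}A+\frac{e^{\ad Y}-1}{\ad Y}\,\partial_sY=\Theta-\partial_sS .
\end{equation}

\subsection{A Gevrey estimate}
Fix a homogeneous basis of $\g$. Multiplying it by the powers of $\lambda$ gives a basis of $\g[\lambda^{\pm1}]$. We denote by $|\cdot|$ the corresponding $\ell^1$-norms. Put $R=R_0+2$.

\begin{lemma}\label{le:gevrey}
All $Y_n$ converge for $R_0<|s|<\infty$. There is a $\delta\in(0,1)$ such that
\[
\sum_{l=1}^n|Y_l(s)|\,\big(\delta n^{-1/M}\big)^l\le1\qquad\text{for all $n\ge1$ and $|s|=R$.}
\]
\end{lemma}
\proof
Embed the loop algebra in $\g(\!(\eta)\!)$ by sending an element $Z$ of degree $n$ to $\eta^{-n}\bar Z$. Then $Y$ takes values in $\eta\,\mathfrak t^\perp[\![\eta]\!]$, and $\eta^MA=B_0+\eta B$, where $B_0=a_M\bar\Lambda_M$ and $B$ is polynomial in $\eta$. Since $B_0$ is regular, $\ad B_0$ is invertible on $\mathfrak t^\perp$. Let $\pi$ be the projection onto $\mathfrak t^\perp$ along $\mathfrak t$. Applying it to \eqref{gauge} gives $Y=\Phi(Y)$, where
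\[
\Phi(Y)=(\ad B_0)^{-1}\pi\Big((e^{\ad Y}-1-\ad Y)B_0+\eta\,e^{\ad Y}B
+\frac{e^{\ad Y}-1}{\ad Y}\,\eta^M\partial_sY\Big).
\]
This equation determines the $Y_n$ recursively, as polynomials in the coefficients of $B$ and their $s$-derivatives. The first statement follows.

Fix $n$ and a point $s_0$ with $|s_0|=R$, and put $r=\delta n^{-1/M}$. Consider the Banach algebra
\[
\mathcal B=\CC[\eta,s-s_0]/(\eta,s-s_0)^{n+1},\qquad
\Big\|\sum_{j+k\le n} c_{jk}\eta^j(s-s_0)^k\Big\|=\sum|c_{jk}|r^j.
\]
The operator $\eta^M\partial_s$ acts on $\mathcal B$ with norm at most $nr^M\le\delta$. Multiplication by $\eta$ also has norm at most $\delta$. By Cauchy's inequalities, the norm of $B$ is bounded independently of $n$, $s_0$, and $\delta$.

It follows that on the ball $\|Y\|\le\beta\le1$ in $\eta\mathcal B\otimes\mathfrak t^\perp$, the map $\Phi$ is bounded by $C(\beta^2+\delta)$ and has Lipschitz constant at most $C(\beta+\delta)$. Here $C$ does not depend on $n$, $s_0$, $\beta$, or $\delta$. If we choose first $\beta$ and then $\delta$ small enough, $\Phi$ is a contraction of the ball. The recursion shows that its fixed point is the image of our $Y$. Setting $s=s_0$ gives the estimate.
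\qed

\subsection{The growth of the tau-function}
Let $\phi(s,\by)$ be the restriction of $(e^Y\cdot1)^{2h}$ to the variables $\by$. Its Taylor coefficients converge for $R_0<|s|<\infty$.

\begin{lemma}\label{le:growth}
For $|s|=R$, the series $\phi(s,\by)$ is an entire function of $\by$, and
\begin{equation}\label{bound}
|\phi(s,\by)|\le C\exp\big(C\|\by\|^{2M}\big),
\end{equation}
with $C$ independent of $s$.
\end{lemma}
\proof
Put $H_+=\g[\lambda]$ and $H_-=\lambda^{-1}\g[\lambda^{-1}]$, and let $p_\pm$ be the corresponding projections. The semi-infinite wedge space of $H_+\oplus H_-$ is a $\hg$-module of level $2h$, and its vacuum is killed by $\g[\lambda]$. The vacuum therefore has the same highest weight, and the same diagonal matrix coefficient, as the vector $1^{\otimes2h}$. So $\phi$ is the vacuum expectation of $e^{\sum_{m<M} t_m\Lambda_m}e^Y$. The Segal--Wilson formula (see \cite{SW}, and \cite{CW} for its use in this setting) expresses it as
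\begin{equation}\label{minors}
\phi=\det(1+\mathsf B\mathsf A)=\sum_{I,J}\det(\mathsf B_{IJ})\det(\mathsf A_{JI}).
\end{equation}
Here $I$ and $J$ run over the finite subsets, of equal size, of the bases of $H_+$ and $H_-$, and
\[
\mathsf A=p_-g_-p_+g_-^{-1}|_{H_+},\qquad \mathsf B=g_+^{-1}p_+g_+|_{H_-},
\]
where $g_-=e^{\ad Y}$ and $g_+=\exp\big(\sum_{m<M}t_m\ad\Lambda_m\big)$. Each term of \eqref{minors} is a homogeneous polynomial in $\by$, and there are finitely many terms of each degree.

Let $i\in H_+$ and $j\in H_-$ be basis vectors, and let $d_i$ and $d_j$ be the absolute values of their degrees. Put $n=d_i+d_j\ge1$ and $k=\deg i-\deg j$. Then $n-2h\le k\le n$. Expanding the exponentials, we get for every $r>0$
\[
|\mathsf A_{ji}|\le r^{-k}\exp\Big(C\sum_{l\le n}|Y_l|r^l\Big),\qquad
|\mathsf B_{ij}|\le r^{-k}\exp\Big(C\sum_{m<M}\|\by\|^{M-m}r^m\Big).
\]
In the first inequality take $r=\delta n^{-1/M}$ and use Lemma \ref{le:gevrey}. In the second take $r=bn^{1/M}$, where $b=48/\delta$. By Young's inequality, the argument of the second exponential is then at most $n+C\|\by\|^M$, with a new constant $C$. Also $r^{2h}\le C\,2^n$. Therefore
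\[
|\mathsf A_{ji}|\le C\delta^{-n}n^{n/M},\qquad
|\mathsf B_{ij}|\le Ce^{C\|\by\|^M}(6/b)^n\,n^{-n/M}.
\]

Put $\omega_i=d_i^{d_i/M}$, with $0^0=1$. Then $\omega_i\omega_j\le n^{n/M}\le2^n\omega_i\omega_j$, and the factors $\omega$ cancel in the product of the two minors. If $I$ and $J$ have $p$ elements and $\nu=\sum_{i\in I\cup J}d_i$, we get
\[
|\det(\mathsf B_{IJ})\det(\mathsf A_{JI})|\le (p!)^2Z^p\,4^{-\nu},\qquad Z=Ce^{C\|\by\|^M},
\]
where we may assume $Z\ge3$. There are at most $\dim\g$ basis vectors of each degree. Hence $\nu\ge p^2/(2\dim\g)$, and $\sum_{I,J}2^{-\nu}\le\prod_i(1+2^{-d_i})<\infty$. So \eqref{minors} converges locally uniformly, and its sum is bounded by
\[
C\sup_p\Big((p!)^2Z^p\,2^{-p^2/(2\dim\g)}\Big)\le C'\exp\big(C'(\log Z)^2\big).
\]
This is \eqref{bound}.
\qed

\subsection{Proof of Lemma \ref{le:key}}
We use the following observation twice. Let $\varphi(\sigma,\by)$ be a power series in $\by$ whose coefficients are holomorphic for $|\sigma|\ge\varrho$, including $\sigma=\infty$. Suppose that for $|\sigma|=\varrho$ it is entire and satisfies a bound of the form \eqref{bound}. Then $\varphi(\infty,\by)$ is entire and satisfies the same bound. Indeed, it has the same Taylor coefficients as the average of $\varphi$ over the circle.

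Let $F^{(g)}_+$ be the sum of the terms of $F^{(g)}(\by)$ of weight greater than $2M$. All these terms have order at least $3$. Put
\[
\phi_+(s,\by)=\exp\Big(2h\sum_{g\ge0}s^{2-2g}F^{(g)}_+(\by/s)\Big).
\]
This series is obtained by deleting from $\log\phi$ its finitely many terms of weight at most $2M$. So its coefficients converge for $R_0<|s|<\infty$, and it satisfies a bound of the form \eqref{bound} for $|s|=R$.

Suppose that $F_+^{(0)}\ne0$. Let $n$ be the lowest order of its terms, and let $H$ be the sum of its terms of order $n$. Put
\[
\varphi(\sigma,\by)=\phi_+(\sigma^n,\sigma^{n-2}\by).
\]
A term of genus $g$ and order $k$ enters $\log\varphi$ with the factor $\sigma^{2n(1-g)-2k}$. The exponent is $0$ for the terms of $H$ and negative for all other terms. Hence $\varphi(\infty,\by)=e^{2hH(\by)}$, and the observation gives
\[
\operatorname{Re}H(\by)\le C\big(1+\|\by\|^{2M}\big).
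\]
Substitute $t_m=b_m\xi^{M-m}$ with generic constants $b_m$. We obtain a polynomial in $\xi\in\CC$ of degree greater than $2M$ whose real part is at most $C(1+|\xi|^{2M})$. This is impossible, so $F^{(0)}_+=0$.

Now the coefficients of $\varphi(s,\by)=\phi_+(s,s\by)$ are holomorphic at $s=\infty$, and $\varphi(\infty,\by)=\exp(2hF^{(1)}_+(\by))$. By the observation, this function is entire. It remains to note that $F^{(1)}(\by)-F^{(1)}_+(\by)$ is a polynomial.
\qed

\section{The dilaton equation}

We now prove Theorems \ref{t3} and \ref{t1} by restricting the dilaton equation to the $x$-axis, that is, to $t_m=0$ for $m>1$.

\subsection{An equation for the initial condition}
Let $\D$ be a genus expansion that solves the hierarchy and \eqref{dil}. Put $\epsilon=\sqrt\hbar$ and $U=(\partial_1\partial_{m_i}\F)_{1\le i\le N}$. Lemma \ref{le:normal}, applied to $\tau_s$, gives
\begin{equation}\label{scaled}
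\partial_m\partial_n\F=P_{m,n}(U,\epsilon U',\epsilon^2U'',\dots).
\end{equation}
In terms of $\F$, equation \eqref{dil} reads
\begin{equation}\label{dil-F}
\Big(\partial_\ba+\sum_m t_m\partial_m+2\hbar\partial_\hbar-2\Big)\F=-c\hbar .
\end{equation}
Put $P=\sum a_mP_m$ and $K=\sum a_mK_m$. Applying $\partial_1\partial_{m_i}$ to \eqref{dil-F} and restricting to the $x$-axis, we get
\begin{equation}\label{ode}
\partial_xP(U,\epsilon U',\dots)+xU'+2\hbar\partial_\hbar U=0 .
\end{equation}
Let $v(x)$ be the restriction of $U$ to the $x$-axis and to $\hbar=0$. Then
\begin{equation}\label{ode0}
(K(v)+x)\,v'=0 .
\end{equation}

\begin{lemma}\label{le:unique}
Let $\D$ and $\widetilde\D$ be two such genus expansions, with the same $\ba$ and the same $v$, and with constants $c$ and $\widetilde c$. If $K(v)=-x$ or $K(v)=0$, then $c=\widetilde c$ and $\D/\widetilde\D$ is a constant.
\end{lemma}
\proof
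Suppose that $U-\widetilde U=\hbar^gw(x)+O(\hbar^{g+1})$ on the $x$-axis, where $g\ge1$. By \eqref{ode},
\[
(K(v)w)'+xw'+2gw=0 .
\]
In the first case this says $(2g-1)w=0$, and in the second $xw'+2gw=0$. Either way the power series $w$ vanishes. So $U=\widetilde U$ on the $x$-axis, and Lemma \ref{le:normal} gives
\[
\F-\widetilde\F=\sum_g\hbar^g\Big(\alpha_g+\sum_m\beta_{g,m}t_m\Big).
\]
Equation \eqref{dil-F} yields first $(2g-1)\beta_{g,m}=0$, and then $(2g-2)\alpha_g=\delta_{g,1}(\widetilde c-c)$.
\qed

\begin{lemma}\label{le:constant}
Suppose that $v$ is constant. Then $F^{(0)}$ has no terms of order $\ge3$. Let $f(x)$ be the restriction of $F^{(1)}$ to the $x$-axis. If $e^{2hf}$ is entire, then $2hc$ is an integer $\le0$.
\end{lemma}
\proof
At $\hbar=0$ we have $\partial_mU=K_m(U)U'$. These equations determine $U|_{\hbar=0}$ from its restriction to the $x$-axis, so it equals $v$ for all $\bt$. By \eqref{scaled}, the second derivatives of $F^{(0)}$ are constant.

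Write $U=v+\hbar w+O(\hbar^2)$. Since $\epsilon U'=O(\epsilon^3)$, equation \eqref{scaled} shows that each $\partial_m\partial_nF^{(1)}$ is a linear combination of $w_1,\dots,w_N$ with constant coefficients. On the $x$-axis, \eqref{ode} gives $(K(v)+x)w'+2w=0$. Hence $(K(v)+x)^2w$ is a constant vector. Therefore all the $\partial_m\partial_nF^{(1)}$ restrict to rational functions of $x$ that are $O(x^{-2})$ at infinity.

By \eqref{dil-F} we have $\sum(t_m+a_m)\partial_mF^{(1)}=-c$. Applying the same vector field once more gives $\sum(t_m+a_m)(t_n+a_n)\partial_m\partial_nF^{(1)}=c$. On the $x$-axis this reads
\[
x^2f''+2x\,\partial_1\partial_\ba F^{(1)}+\partial_\ba^2F^{(1)}=c .
\]
Thus $x^2f''\to c$ as $x\to\infty$.

On the other hand, $2hf''$ is the second logarithmic derivative of an entire function. It is rational and vanishes at infinity, so it is the sum of its principal parts:
\[
2hf''=-\sum_j\frac{n_j}{(x-\xi_j)^2},
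\]
where the $\xi_j$ are the zeros of $e^{2hf}$ and the $n_j$ are their multiplicities. We get $2hc=-\sum n_j$.
\qed

\subsection{Proof of Theorem \ref{t3}}
Let us begin with part a). By Lemma \ref{le:key}, the terms of $\partial_1^2\partial_{m_i}F^{(0)}(\by)$ have weight at most
\[
2M-2(M-1)-(M-m_i)=m_i+2-M .
\]
This number is negative, except when $M=h+1$ and $i=N$, where it is $0$. Hence $v'=\beta\bfe$ for a constant $\beta$, and $\beta=0$ if $M>h+1$. If $\beta=0$, then Lemmas \ref{le:key} and \ref{le:constant} give (ii).

Suppose that $\beta\ne0$, so that $M=h+1$. By \eqref{ode0} and Lemma \ref{le:K},
\begin{equation}\label{v-top}
0=(K(v)+x)\bfe=a_{h+1}\kappa\,v+\sum_{j=1}^Na_{m_j}K_{m_j}\bfe+x\bfe .
\end{equation}
This determines $v$ in terms of $\ba$, and by (C1) it implies $K(v)=-x$. The same argument applies to $\D_\ba$, which is not in case (ii) because its constant $N/24$ is positive. So $\D$ and $\D_\ba$ have the same $v$, and Lemma \ref{le:unique} gives (i).

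In part b) we have $v(0)=0$. Put $w=a^{\rm top}\kappa v+x\bfe$. By (C1) we have $K(v)+x=C_w(v)$, so \eqref{ode0} can be written in two ways:
\[
C_w(v)\,v'=C_{v'}(v)\,w=0 .
\]
If $v_N'(0)\ne0$, then $C_{v'}(v)$ is invertible over $\CC[\![x]\!]$ by (C2). So $w=0$, which is \eqref{v-top}, and we apply Lemma \ref{le:unique} with $\widetilde\D=\D^{\rm top}$. If $v'_N(0)=0$, then $w/x$ is a power series whose last entry has constant term $1$. So $C_{w/x}(v)$ is invertible and $v'=0$. Then $v=0$ and $K(v)=0$, and we apply Lemma \ref{le:unique} with $\widetilde\D=1$ and $\widetilde c=0$.
\qed

\subsection{Proof of Theorem \ref{t1}}
Write $\tau=\D(1,\bt)$ as in the definition of the dilaton constraint. We first check that $\D$ solves the hierarchy. Every Taylor coefficient of $\tau_s$ is analytic near the ray $1\le s<\infty$ and meromorphic at $\infty$. Since $\Omega_{\rm KW}$ preserves the total degree, the same holds for $\Delta_s=\Omega_{\rm KW}(\tau_s\otimes\tau_s)$.

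Equation \eqref{flow} uses only the dilaton equation. As $\Omega_{\rm KW}$ commutes with $\hg$, it implies
\[
\partial_s\Delta_s=(\partial_\ba\otimes1+1\otimes\partial_\ba-2\mu)\Delta_s .
\]
We have $\Delta_1=0$, so by induction all $s$-derivatives of $\Delta_s$ vanish at $s=1$. Hence $\Delta_s=0$ identically. Now Theorem \ref{t3}, a) applies with $M=h+1$, and case (ii) is excluded because $c=N/24$.
\qed

\section{Virasoro constraints without the reduction}

We return to the notation of Section \ref{sec:D} and prove Theorem \ref{t2}. The argument follows the method of Kac and Schwarz, as adapted to type $D$ in \cite{CM,AM}. The difference is that we cannot use multiplication by $(z_1^h,z_2^2)$.

\subsection{Proof of Theorem \ref{t2}}
We need three facts about a solution of \eqref{bkp} with $\tau(0)\ne0$ (see \cite{Sh}, and \cite{CM}, Sections 1.2, 3.4, and 4.1).
\begin{enumerate}
\item[(1)] The span $W\subset\CC(\!(z_1^{-1})\!)\oplus\CC(\!(z_2^{-1})\!)$ of the vectors $\partial_{x_1}^j\partial_{x_2}^n\Psi|_{\bt=0}$ determines $\tau$ up to a constant factor.
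\item[(2)] $\partial_{x_1}\partial_{x_2}\Psi=-2(\partial_{x_1}\partial_{x_2}\log\tau)\Psi$.
\item[(3)] $\partial_{t^1_m}\Psi$ is obtained from $\Psi$ by applying a monic differential operator in $x_1$ of order $m$.
\end{enumerate}
We also use the operator identity $[L_k,\Gamma_b(z_b)]=\ell_k^{(b)}\Gamma_b(z_b)$ (see \cite{CM}, Section 3.3).

Since $[L_k,L_{-1}]=(k+1)L_{k-1}$, our hypotheses imply $L_0\tau=0$. Therefore $\ell_k\Psi=\tau^{-1}L_k(\tau\Psi)$ for $k=-1,0$. Both $L_{-1}$ and $L_0$ are first order operators. On the $(x_1,x_2)$-plane, $L_{-1}$ reduces to $-\ii\partial_{x_1}+x_2^2/8$. Together with (2), this gives the last two equations of \eqref{system}. Put $\mathsf P=\ii\ell_{-1}$ and $\psi_n=\partial_{x_2}^n\Psi|_{\bt=0}$. Then $W$ is spanned by the vectors $\mathsf P^j\psi_n$, and
\begin{equation}\label{recursion}
\mathsf P\psi_1=0,\qquad \mathsf P\psi_{n+1}=\tfrac{\ii n}{2}\,\psi_{n-1}\quad(n\ge1).
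\end{equation}
The equation for $k=0$ at $\bt=0$, combined with (3), gives $\ii\ell_0\psi_0=p(\mathsf P)\psi_0$ for some polynomial $p$.

On the two components we have
\[
\mathsf Pz_1^n=z_1^{n+1}+\ii\Big(\frac nh-\frac12\Big)z_1^{n-h},\qquad
\mathsf Pz_2^n=\frac{\ii}{2}(n-1)z_2^{n-2}.
\]
Hence the operator $\mathsf T=\mathsf P^{h+1}-\ii\ell_0$ satisfies
\[
\mathsf Tz_1^n=\ii n\,z_1^n+O(z_1^{n-1}),\qquad \mathsf Tz_2^n=-\frac{\ii n}{2}\,z_2^n+O(z_2^{n-1}).
\]
The vector $\psi_0$ is $(1,\ii)$ plus negative powers, so $(\mathsf P^{h+1}-p(\mathsf P))\psi_0=\mathsf T\psi_0$ contains only negative powers. The first component of $\mathsf P^j\psi_0$ begins with $z_1^j$, so this forces $p(\mathsf P)=\mathsf P^{h+1}$. Thus $\mathsf T\psi_0=0$. As $\mathsf T$ is injective on series with only negative powers, $\psi_0$ is uniquely determined.

The kernel of $\mathsf P$ is spanned by $(0,z_2)$, so it equals $\CC\psi_1$. By \eqref{recursion} we also have $\mathsf PW=W$. Hence $\mathsf P^{-1}(W)=W$. All of this holds as well for the subspace $W^{\rm top}$ of $\tau^{\rm top}$. In particular, $W^{\rm top}$ contains $\psi_0$ and $\psi_1$, and then by \eqref{recursion} it contains every $\mathsf P^j\psi_n$. So $W\subset W^{\rm top}$, and by symmetry the two subspaces coincide. The theorem follows from (1).
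\qed

\subsection{An example}\label{sec:example}
Let us justify Remark \ref{r1}. Consider the operator
\[
G_2=\frac{x_2^2}{8\hbar}+\frac12\sum_m(m+2)\,t^2_{m+2}\partial_{t^2_m}.
\]
At $\hbar=1$ it is the part of $L_{-1}$ that involves $\bt^2$, so it commutes with $L_{-1}$ and with $\Gamma_1$. Also at $\hbar=1$ we have $[G_2,\Gamma_2]=\ell^{(2)}_{-1}\Gamma_2$, and $\ell^{(2)}_{-1}$ is skew-symmetric for the pairing $\operatorname{Res}f(z)g(-z)\,dz/z$. Hence $e^{bG_2}$ preserves \eqref{bkp} for every $b\in\CC$.

For general $\hbar$, the operator $G_2$ commutes with the operator in \eqref{dil}. Its exponential is a triangular linear change of variables, followed by multiplication by the exponential of a quadratic form divided by $\hbar$. So $e^{bG_2}\D^{\rm top}$ is a genus expansion with polynomial correlators. Its value at $\hbar=1$ satisfies \eqref{bkp}, the string equation, and the dilaton constraint. On the $(x_1,x_2)$-plane this value is $e^{bx_2^2/8}\tau^{\rm top}$, so for $b\ne0$ it is not a constant multiple of $\tau^{\rm top}$.

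\begin{thebibliography}{FGM}

\bibitem[AM]{AM} A. Alexandrov and T. Milanov, {\em Matrix model for the total descendant potential of a simple singularity of type $D$}, arXiv:2011.00837.

\bibitem[CW]{CW} M. Cafasso and C.-Z. Wu, {\em Borodin--Okounkov formula, string equation and topological solutions of Drinfeld--Sokolov hierarchies}, arXiv:1505.00556.

\bibitem[CM]{CM} J. Cheng and T. Milanov, {\em The 2-component BKP Grassmanian and simple singularities of type $D$}, arXiv:1804.07417.

\bibitem[D1]{D1} A. V. Domrin, {\em Meromorphic extension of solutions of soliton equations}, Izv. Math. 74 (2010), 461--480.

\bibitem[D2]{D2} A. V. Domrin, {\em Tau functions of solutions of soliton equations}, Izv. Math. 85 (2021), 367--387.

\bibitem[DD]{DD} A. V. Domrin and A. V. Domrina, {\em On the divergence of the Kontsevich--Witten series}, Russian Math. Surveys 63 (2008).

\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, {\em Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.

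\bibitem[FJR]{FJR} H. Fan, T. Jarvis, and Y. Ruan, {\em The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. 178 (2013), 1--106.

\bibitem[FGM]{FGM} E. Frenkel, A. Givental, and T. Milanov, {\em Soliton equations, vertex operators, and simple singularities}, Funct. Anal. Other Math. 3 (2010), 47--63.

\bibitem[G]{G} A. Givental, {\em Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem[GM]{GM} A. Givental and T. Milanov, {\em Simple singularities and integrable hierarchies}, Progr. Math. 232, Birkh\"auser, 2005, 173--201.

\bibitem[HM]{HM} T. Hollowood and J. L. Miramontes, {\em Tau-functions and generalized integrable hierarchies}, Comm. Math. Phys. 157 (1993), 99--117.

\bibitem[K]{K} V. Kac, {\em Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KS]{KS} V. Kac and A. Schwarz, {\em Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991), 329--334.

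\bibitem[KW]{KW} V. Kac and M. Wakimoto, {\em Exceptional hierarchies of soliton equations}, Proc. Sympos. Pure Math. 49 (1989), 191--237.

\bibitem[Ko]{Ko} B. Kostant, {\em The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem[LWZ]{LWZ} S.-Q. Liu, C.-Z. Wu, and Y. Zhang, {\em Virasoro constraints for Drinfeld--Sokolov hierarchies and equations of Painlev\'e type}, arXiv:1908.06707.

\bibitem[PK]{PK} D. Peterson and V. Kac, {\em Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA 80 (1983), 1778--1782.

\bibitem[SW]{SW} G. Segal and G. Wilson, {\em Loop groups and equations of KdV type}, Publ. Math. IHES 61 (1985), 5--65.

\bibitem[Sh]{Sh} T. Shiota, {\em Prym varieties and soliton equations}, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989, 407--448.

\end{thebibliography}

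\end{document}
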